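\documentclass[12pt,draftcls,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}
\title{The Wiretap Channel with Constrained Feedback: The Limits of Encryption over the Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai, El Gamal and Poor showed that a full-duplex destination can raise the secrecy capacity of a modulo-additive channel to the main channel capacity by transmitting a uniform private key. This paper determines what a private key achieves when a uniform one is too costly or does not exist. The key may have any distribution over the block, and the source, which ignores the feedback, may use any stochastic encoder. First, under an explicit splitting condition, a single-letter capacity formula is established for modulo-additive channels with feedback costs and self-interference. It contains the uniform-key theorem as its extreme case. Next, the half-duplex binary symmetric channel is solved for all crossover probabilities. Against a noiseless wiretapper its secrecy capacity is $\log((1+2^C)/2)$, where $C$ is the main channel capacity. Finally, for the additive white Gaussian noise channel, white Gaussian feedback is shown to be exactly optimal above two fixed power thresholds. None of these results requires the wiretapper to be degraded.
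\end{abstract}

\section{Introduction}

Shannon's theory of secrecy rests on a key shared by the two legitimate terminals~\cite{Shannon}. Wyner replaced the key by the noise that impairs the wiretapper~\cite{Wyner}, and his result was extended to general discrete memoryless channels in~\cite{CK} and to the additive white Gaussian noise (AWGN) channel in~\cite{LH}. In these models a sufficiently strong wiretapper forces the secrecy capacity to zero.

Lai, El Gamal and Poor~\cite{LEP} removed this obstacle for modulo-additive channels. Their destination transmits a uniform key while it receives. The key masks the source at the wiretapper and is canceled at the destination, so the secrecy capacity equals the main channel capacity $C$. The matching converse is simply that no rate exceeds $C$. It is no longer tight when the masking is imperfect. Accordingly, \cite{LEP} gives only an achievable rate for a half-duplex destination and leaves the AWGN channel open.

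Later work enlarged the achievable regions through cooperative jamming, key exchange and randomized scheduling~\cite{TY,EKYE}. The closest converses are those of He and Yener~\cite{HY} and of Tang, Liu, Spasojevi\'c and Poor~\cite{TLSP}. For Gaussian channels they give constant-gap results in various regimes, and exact results in special degraded cases. Recently, Hayashi and Chen proved a converse for non-adaptive codes on a family of binary two-way channels with noiseless legitimate links~\cite{HC}. A zero-error version of the half-duplex problem appears in~\cite{KST}.

The difficulty is that the key need not be independent from symbol to symbol. It could be drawn from a linear code or a lattice aligned with the source's codebook. We show that such structure does not help in the following settings.
\begin{enumerate}
\item Modulo-additive channels satisfying a splitting condition (Theorem~\ref{thm:main}). This extends the main theorem of~\cite{LEP} to feedback budgets that cannot pay for a uniform key.
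\item Every half-duplex binary symmetric channel (Theorem~\ref{thm:half}), and the noiseless half-duplex channel over any finite abelian group (Theorem~\ref{thm:erasure}).
\item The AWGN channel above two power thresholds (Theorem~\ref{thm:awgn}).
\end{enumerate}
To our knowledge these converses are new. They use an auxiliary receiver, a device due to Gohari and Anantharam~\cite{GA} and developed in~\cite{GN,GK}. Our contribution is its construction. We split the wiretapper's total noise into two independent parts and place the auxiliary receiver between them. The conditional randomness of the split then behaves as fresh channel noise, however the key is coded.

The results concern the private-key paradigm of~\cite{LEP}, in which neither terminal adapts its input to what it hears. When the main channel is noiseless, they also cover an adaptive destination. An example shows that adaptation can increase the rate on other channels.

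Section~\ref{sec:model} gives the model and Section~\ref{sec:main} the main result. Sections~\ref{sec:half} and~\ref{sec:awgn} treat the half-duplex and AWGN channels. Section~\ref{sec:con} lists what remains open.

\section{The Modulo-Additive Channel with Constrained Feedback}\label{sec:model}

Logarithms are binary, and boldface letters denote sequences of length $n$. We write $H(t)$ for the binary entropy function and $*$ for convolution, so that $t*\delta=t+\delta-2t\delta$ for crossover probabilities.

All symbols lie in a finite abelian group of order $q$. At time $i$ the source sends $X(i)$ and the destination sends $X_1(i)$. After the destination subtracts its own signal, the outputs at the destination and the wiretapper are
\[
Y(i)=X(i)+N_1(i),\qquad Z(i)=X(i)+S(i),\qquad S(i)=X_1(i)+N_2(i).
\]
The channel is memoryless, and the law of $N_2$ does not depend on the inputs. The law $\nu_{x_1}$ of $N_1$ may depend on the feedback symbol, which models self-interference. There are two cases of special interest.
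\begin{itemize}
\item \emph{Full duplex:} $\nu_{x_1}=\nu$ for all $x_1$.
\item \emph{Half duplex:} $\nu_0=\nu$, and $\nu_{x_1}$ is uniform for $x_1\ne0$. A transmitting destination thus suffers an erasure. The symbol $0$ stands for listening, which is never worse than transmitting $0$.
\end{itemize}
In both cases $C=\log q-H(\nu)$. The feedback obeys a budget $\frac1n\sum_i\E c(X_1(i))\le\Gamma$, where $c\ge0$ and $c(0)=0$. The destination's observation is $B(i)=(X_1(i),Y(i))$.

\begin{define}
In an \emph{open-loop code}, $\bX$ is an arbitrary stochastic function of a uniform message $W$, the key $\bX_1$ is an arbitrary random sequence independent of $(W,\bX)$, and $W$ is decoded from $\bB$. A rate $R$ is achievable if there are codes with $H(W)/n\to R$, vanishing error probability and $I(W;\bZ)/n\to0$. The supremum of such rates is $C_s^o$.
\end{define}

All schemes in~\cite{LEP} are open-loop. We call the destination \emph{adaptive} if $X_1(i)$ may also depend on $B^{i-1}$. The source ignores the feedback throughout. In either case, Fano's inequality gives
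\begin{equation}\label{eq:fano}
nR\le I(W;\bB)-I(W;\bZ)+o(n).
\end{equation}

\section{The Wiretap Channel with Costly Feedback}\label{sec:main}

\subsection{Known Results}

An independent and identically distributed (i.i.d.) key produces a memoryless wiretap channel from $X$ to $B$ and $Z$. For such a channel $I(X;B)-I(X;Z)$ is achievable~\cite{CK}. If the key has law $P$ and $X$ is uniform, this rate is
\begin{equation}\label{eq:f}
f(P)=H(X_1+N_2)-\sum_{x_1}P(x_1)H(\nu_{x_1}).
\end{equation}
With a full-duplex destination and a uniform key, $f(P)=C$, which is the main theorem of~\cite{LEP}.

In the other direction, \cite[Remark 3]{HY} bounds the rate by the maximum of $I(X;Y|Z,X_1)+I(X_1;Z|X)$ over the inputs. In the full-duplex case this matches~\eqref{eq:f} when the wiretapper's noise is a degraded version of the destination's. For a noiseless wiretapper it reduces to $H(X_1)$, so it misses the second term of~\eqref{eq:f} entirely.

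\subsection{The Main Result}

We begin with a bound valid for any discrete memoryless channel.

\begin{lem}\label{lem:aux}
Let $K(g|x,z)$ and $\tilde K(g|x_1,y)$ be two channels. Suppose that, for every input pair $(x,x_1)$, applying $K$ to $(x,Z)$ and applying $\tilde K$ to $(x_1,Y)$ give the same output law. Let $\bG$ and $\tilde\bG$ be their memoryless outputs. Then $(W,\bX,\bG)$ and $(W,\bX,\tilde\bG)$ have the same law, and
\[
nR\le I(\bX;\bB)-I(\bX;\tilde\bG)+\sum_i\big[H(G(i)|Z(i))-H(G(i)|X(i),Z(i))\big]+o(n).
\]
This holds for open-loop codes. It also holds for an adaptive destination if $Y$ is a function of $(X,X_1)$.
\end{lem}

\begin{IEEEproof}
In both cases the inputs are independent of the wiretapper's noise and of the randomness in $K$ and $\tilde K$. In the first case they are also independent of the randomness in the main channel, and in the second there is none. Given $(W,\bX,\bX_1)$, each of $\bG$ and $\tilde\bG$ therefore has independent components, with the same laws. This proves the first assertion.

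The Markov chain $W\to\bX\to\bB\to\tilde\bG$ gives
\[
I(W;\bB)-I(W;\tilde\bG)=I(W;\bB|\tilde\bG)\le I(\bX;\bB|\tilde\bG)=I(\bX;\bB)-I(\bX;\tilde\bG).
\]
Moreover,
\[
I(W;\bG)-I(W;\bZ)\le I(W;\bG|\bZ)\le H(\bG|\bZ)-H(\bG|W,\bX,\bZ),
\]
and the right side is at most the sum in the statement. Add the two inequalities and use~\eqref{eq:fano}.
\end{IEEEproof}

\begin{define}
A distribution $\mu$ of full support \emph{splits} if $\mu=\alpha*\alpha'$ for two distributions with the following property. Put
\begin{equation}\label{eq:k}
k(a|s)=\frac{\alpha(a)\alpha'(s-a)}{\mu(s)},\qquad k_{x_1}(a)=\E\,k(a|x_1+N_2).
\end{equation}
Then for every $x_1$ there is a distribution $\omega_{x_1}$ with $k_{x_1}=\nu_{x_1}*\omega_{x_1}$.
\end{define}

\begin{thm}\label{thm:main}
Let $P^*$ maximize $f$ subject to $\E c(X_1)\le\Gamma$, and let $\mu$ be the law of $X_1+N_2$ under $P^*$. If $\mu$ splits, then
\[
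C_s^o=f(P^*).
\]
In the full-duplex or half-duplex model with a noiseless main channel, an adaptive destination can do no better.
\end{thm}

\begin{IEEEproof}
1. Converse.

Let $K$ output $G=X+A$, where $A$ has law $k(\cdot|Z-X)$. Let $\tilde K$ add noise of law $\omega_{x_1}$ to $Y$. The splitting condition is exactly the hypothesis of Lemma~\ref{lem:aux}. For the adaptive half-duplex statement, represent $Y$ by an erasure symbol during transmissions, and let $\tilde K$ then output a uniform symbol.

Given $B^{i-1}$, the symbol $X_1(i)$ is independent of $\bX$. Adding independent noise cannot decrease entropy. Hence
\begin{align*}
I(\bX;\bB)&=\sum_i I(X(i);Y(i)|B^{i-1},X_1(i))\\
&\le\sum_i\big[H(\tilde G(i)|B^{i-1},X_1(i))-\E H(\nu_{X_1(i)})\big]\\
&\le H(\tilde\bG)-\sum_i\E H(\nu_{X_1(i)}).
\end{align*}
The last step holds because $\tilde G^{i-1}$ is generated from $B^{i-1}$ with independent randomness.

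Entropy is at most cross-entropy, and $Z-G=S-A$. Therefore
\begin{align*}
H(\tilde\bG|\bX)=H(\bG|\bX)&\le-\sum_i\E\log\alpha(A(i)),\\
H(G(i)|Z(i))&\le-\E\log\alpha'(S(i)-A(i)),\\
H(G(i)|X(i),Z(i))&=-\E\log k(A(i)|S(i)).
\end{align*}
Substitute these into Lemma~\ref{lem:aux}. By~\eqref{eq:k}, the factors $\alpha$ and $\alpha'$ cancel, leaving
\begin{equation}\label{eq:linear}
R\le\E_{\bar P}\big[-\log\mu(X_1+N_2)-H(\nu_{X_1})\big]+o(1),
\end{equation}
where $\bar P$ is the time-averaged law of the feedback symbol.

The law $\bar P$ meets the budget. The derivative of $f((1-\eta)P^*+\eta\bar P)$ at $\eta=0$ is therefore nonpositive. This derivative equals the expectation in~\eqref{eq:linear} minus $f(P^*)$. Thus $R\le f(P^*)$.

2. Achievability.

Use an i.i.d.\ key of law $P^*$ and apply~\eqref{eq:f}.
\end{IEEEproof}

We record three consequences.
\begin{enumerate}
\item A uniform $\mu$ always splits, with $\alpha$ and $\alpha'$ uniform. In the full-duplex case this recovers the rate $C$ of~\cite{LEP}.
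\item The bound~\eqref{eq:linear} depends on the key only through its average marginal. Dependence among the key symbols cannot help.
\item The condition holds on a whole neighborhood of the uniform law, as we show next.
\end{enumerate}

\begin{cor}\label{cor:near}
In the full-duplex model, suppose that $\nu$ has a convolution inverse $\nu^{-1}$, and put $L=\sum_a|\nu^{-1}(a)|$. If $d=\max_s|q\mu(s)-1|\le1/(9qL^2)$, then
\[
C_s^o=H(\mu)-H(\nu).
\]
\end{cor}

\begin{IEEEproof}
Assume $d>0$, and let $u$ be the uniform law. Since $\nu^{-1}$ sums to one, $L\ge1$. Put $x=\sqrt{qd}\le1/(3L)$ and $\eta=x/q$, and take
\[
\alpha=u+(\mu-u)/\eta,\qquad\alpha'=(1-\eta)u+\eta\mathbf 1_{\{0\}}.
\]
Then $\alpha*\alpha'=\mu$, and both $q\alpha$ and $q\alpha'$ lie in $[1-x,1+x]$. As $d\le x^2/2$ and $x\le1/3$,
\[
|qk(a|s)-1|\le\frac{2x+x^2+d}{1-d}\le3x\le\frac1L.
\]
The same bound holds for $k_{x_1}$. So $\omega_{x_1}=u+\nu^{-1}*(k_{x_1}-u)$ is nonnegative, sums to one, and satisfies $\nu*\omega_{x_1}=k_{x_1}$.
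\end{IEEEproof}

Suppose that $\Gamma_1>0$ is the least budget that can make $X_1+N_2$ uniform. The optimal $\mu$ tends to the uniform law as $\Gamma\uparrow\Gamma_1$. For invertible $\nu$, Corollary~\ref{cor:near} therefore gives the exact capacity on an interval of budgets below $\Gamma_1$. It also shows that $C_s^o=C$ if and only if $\Gamma\ge\Gamma_1$.

\subsection{The Binary Symmetric Channel Example}

For the binary symmetric channel (BSC), let $\nu$ and $N_2$ have crossover probabilities $\epsilon,\delta\in[0,1/2]$, and let $c(x_1)=x_1$.

\begin{lem}\label{lem:bsc}
Let $0<s\le1/2$, $\delta<1/2$ and $\theta=s/(1-s)$. If
\begin{equation}\label{eq:cond}
(1-2\delta)(1-\theta^2)\le(1-2\epsilon)^2,
\end{equation}
then the Bernoulli$(s)$ law splits in both the full-duplex and half-duplex models.
\end{lem}

\begin{IEEEproof}
Call $\E(-1)^A$ the bias of a bit $A$. Put $\rho=1-2\delta$ and $\beta=1-2s$. We may assume $\beta>0$. Give $\alpha$ and $\alpha'$ biases $b\in[\beta,1]$ and $b'=\beta/b$. Conditionally on $(-1)^S=\sigma$, the bias of $A$ is
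\[
\frac{b+\sigma b'}{1+\sigma\beta}=u+\sigma v,\qquad u=\frac{b(1-b'^2)}{1-\beta^2},\qquad v=\frac{b'(1-b^2)}{1-\beta^2}.
\]
As $b$ increases from $\beta$ to $1$, the pair $(u,v)$ moves continuously from $(0,1)$ to $(1,0)$. Choose $b$ so that $u=\rho v$. Then $k_1$ has bias $u-\rho v=0$ and is uniform, which suffices in both models. The law $k_0$ has bias $2u\ge0$. Since $(1-b^2)(1-b'^2)\le(1-\beta)^2$,
\[
(2u)^2=4\rho uv\le\frac{4\rho\beta}{(1+\beta)^2}=\rho(1-\theta^2)\le(1-2\epsilon)^2.
\]
Hence $k_0$ is a convolution of $\nu$ with another Bernoulli law.
\end{IEEEproof}

For a full-duplex destination with $\Gamma\le1/2$, Theorem~\ref{thm:main} now gives
\begin{equation}\label{eq:bscfull}
C_s^o=H(\Gamma*\delta)-H(\epsilon)
\end{equation}
whenever $s=\Gamma*\delta$ satisfies~\eqref{eq:cond}. For $\delta=0$ the condition reads $\Gamma/(1-\Gamma)\ge2\sqrt{\epsilon(1-\epsilon)}$. For example, $\epsilon=0.01$ is covered for $0.167\le\Gamma\le1/2$, while the theorem of~\cite{LEP} needs $\Gamma=1/2$.

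Some condition is necessary, since~\eqref{eq:bscfull} can be negative. We can determine the answer for every budget if the destination recovers the whole codeword, as it does in Wyner's scheme. The proof is an entropic counterpart of Samorodnitsky's erasure bound on weight distributions~\cite{Sam,HSS}.

\begin{thm}\label{thm:small}
Consider the full-duplex BSC with $\delta=0$, $0<\epsilon<1/2$ and $\Gamma\le1/2$. Put $p=H(\epsilon)$ and $t_0=1-2^{-p}$. Among open-loop codes with $H(\bX|\bB)=o(n)$, the largest secrecy rate is
\[
\phi(\Gamma)=\begin{cases}-\Gamma\log(2^p-1),&\Gamma\le t_0,\\ H(\Gamma)-p,&\Gamma\ge t_0.\end{cases}
\]
\end{thm}

\begin{IEEEproof}
1. Converse.

The linear part of $\phi$ is the tangent to $H(t)-p$ through the origin. Thus $\phi$ is concave and increasing, and $\phi(t)\ge H(t)-p$. Also $t_0\ge p/2$.

Generate flags $T(i)$ successively from $\bX_1$. Given $T^{i-1}$, let $\tau_i\le1/2$ be the probability of the less likely value of $X_1(i)$, with ties broken by a fixed rule. Put $\sigma_i=\max\{p,2\tau_i\}$. Set $T(i)=1$ if that value occurs, and otherwise set $T(i)=1$ with probability $(\sigma_i-\tau_i)/(1-\tau_i)$. Then $T(i)=1$ has conditional probability $\sigma_i$, and
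\[
I(\bX;\bT|\bZ)\le I(\bX_1;\bT)=\sum_i\E[H(\tau_i)-\sigma_iH(\tau_i/\sigma_i)].
\]
The pair $(\bZ,\bT)$ determines every unflagged symbol of $\bX$. Retain each flag with probability $p/\sigma_i$. The retained flags are i.i.d.\ Bernoulli$(p)$ and independent of $\bX$. Let $\bX'$ be $\bX$ with those positions erased. Each discarded flag hides at most one further bit, so
\[
H(\bX|\bZ)\le H(\bX|\bX')+\sum_i\E[H(\tau_i)-\sigma_iH(\tau_i/\sigma_i)+\sigma_i-p].
\]
For $\tau_i\ge p/2$ the bracket equals $H(\tau_i)-p\le\phi(\tau_i)$. On $[0,p/2]$ it equals $H(\tau_i)-pH(\tau_i/p)$. This function is convex and lies below the linear function $\phi$ at both endpoints, hence throughout. Since $\E\tau_i\le\Pr\{X_1(i)=1\}$, Jensen's inequality bounds the sum by $n\phi(\Gamma)$.

Finally, $H(a*\epsilon)$ is a convex function of $H(a)$~\cite{WZ}, so $H(a*\epsilon)-p\le(1-p)H(a)$. Replacing the BSC outputs by erasure outputs one at a time gives $H(\bX|\bX')\le H(\bX|\bB)=o(n)$. Since $nR\le H(\bX|\bZ)+o(n)$, the converse follows.

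2. Achievability.

For $\Gamma\ge t_0$, use Wyner's code with an i.i.d.\ key. For $\Gamma<t_0$, use the code for $t_0$ during a fraction $\Gamma/t_0$ of the time, and keep both terminals silent otherwise.
\end{IEEEproof}

\section{Half-duplex Feedback Needs No Coding}\label{sec:half}

A half-duplex destination pays for each transmission with an erasure. We impose no other budget. For the BSC, this price always keeps the optimum within the range of Lemma~\ref{lem:bsc}.

\begin{thm}\label{thm:half}
For every half-duplex BSC, with $C=1-H(\epsilon)$,
\[
C_s^o=\max_{0\le t\le1}\big[(1-t)C-1+H(t*\delta)\big].
\]
If $\epsilon=0$, an adaptive destination can do no better.
\end{thm}

\begin{IEEEproof}
The bracket is $f(P)$ with $P(1)=t$. The case $\delta=1/2$ is immediate, so let $\rho=1-2\delta>0$. Differentiation shows that the maximum is attained at
\[
s=t*\delta=\max\{\delta,(1+2^{C/\rho})^{-1}\}.
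\]
Thus $\theta=s/(1-s)$ satisfies $\theta^\rho\ge2^{-C}$. With $r=1-2\epsilon$,
\[
C\ln2=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)}\le\sum_{j\ge1}\frac{r^{2j}}{2j}=-\tfrac12\ln(1-r^2).
\]
The weighted arithmetic-geometric mean inequality now gives
\[
\rho(1-\theta^2)\le1-\theta^{2\rho}\le1-2^{-2C}\le r^2.
\]
This is~\eqref{eq:cond}, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

The half-duplex rate of~\cite{LEP} is therefore optimal among all open-loop codes, and a uniform source input attains it. Three special cases follow.
\begin{enumerate}
\item For $\delta=0$, we obtain $C_s^o=\log((1+2^C)/2)$.
\item For $\epsilon=\delta=0$, the capacity is $\log(3/2)$, attained at $t=1/3$. This corrects the choice $t=1/2$ stated to be optimal in the arXiv version of~\cite{LEP}.
\item Feedback increases the capacity beyond $H(\delta)-H(\epsilon)$ if and only if $(1-2\delta)\log((1-\delta)/\delta)>C$.
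\end{enumerate}

The number $\log(3/2)$ is also the growth exponent of cancellative set families~\cite{FF,Tol}. The auxiliary receiver in the next proof is modeled on the averaging argument of Frankl and F\"uredi~\cite{FF}.

\begin{thm}\label{thm:erasure}
Consider the half-duplex channel over a group of order $q$, with $N_2=0$. Replace the main channel by one that erases each symbol with probability $p<1$ and makes no errors, so that $C=(1-p)\log q$. If $2^{-C}\ge p$, which holds whenever $p=0$ or $q=2$, then
\[
C_s^o=\log\frac{2^C+q-1}{q}.
\]
For $p=0$ this equals $\log(2-1/q)$, and an adaptive destination can do no better.
\end{thm}

\begin{IEEEproof}
Put $\theta=2^{-C}$, and call the claimed value $R^*$.

1. Converse.

If $Z=X$, let $G=X$ with probability $1-\theta$. In all other cases let $G$ be an erasure. Since $\theta\ge p$, the destination can simulate $G$ by erasing further symbols, so Lemma~\ref{lem:aux} applies. Put
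\[
\ell_i=\Pr\{X_1(i)=0\},\qquad\eta_i=\ell_iH(X(i)|B^{i-1},X_1(i)=0)\le\ell_i\log q.
\]
Then $I(\bX;\bB)=(1-p)\sum_i\eta_i$. If $T(i)$ indicates that $\tilde G(i)$ is erased, then
\[
I(\bX;\tilde\bG)\ge\sum_iH(\tilde G(i)|\tilde G^{i-1},T(i))\ge\sum_iH(\tilde G(i)|B^{i-1},X_1(i),T(i))=(1-\theta)\sum_i\eta_i.
\]
Also $H(G(i)|Z(i))\le H((1-\theta)\ell_i)$ and $H(G(i)|X(i),Z(i))=\ell_iH(\theta)$. The contribution of time $i$ to Lemma~\ref{lem:aux} is thus at most
\[
(\theta-p)\ell_i\log q+H((1-\theta)\ell_i)-\ell_iH(\theta).
\]
Bound the middle term by the cross-entropy with Bernoulli$(u)$, where $(1-u)/u=q\theta/(1-\theta)$. The constant term is $-\log(1-u)=R^*$. The coefficient of $\ell_i$ is $C+\log\theta=0$.

2. Achievability.

Listen with probability $\ell=1/(1+(q-1)\theta)$, and send each nonzero symbol with probability $\theta\ell$. A uniform source input achieves $\ell C-\log q+H(X_1)=R^*$.
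\end{IEEEproof}

The restriction on the destination cannot be dropped for all channels. Take $q=2$, $C=1-p=1/3$ and $t=1/(1+2^C)$, so that $C<t<1/2$. Let the source send a uniform bit twice. In the first slot the destination transmits with probability $t$. In the second slot it transmits
\begin{itemize}
\item with probability $t$, if it transmitted in the first;
\item with probability $1$, if it listened and received the bit;
\item with probability $(t-C)/(1-C)$, if it listened and saw an erasure.
\end{itemize}
The two feedback symbols are i.i.d.\ Bernoulli$(t)$ and independent of the bit. The destination never receives the bit twice, so it gains $2(1-t)C$ bits. The wiretapper gains strictly less than $2(1-H(t))$ bits, because its two outputs are correlated. Coding over such pairs achieves a rate strictly above $(1-t)C-1+H(t)=C_s^o$.

\section{The AWGN Channel}\label{sec:awgn}

Now let addition be real, and let $N_1,N_2$ be Gaussian with variances $\sigma_1^2>0$ and $\sigma_2^2\ge0$. The destination is full-duplex. The power constraints are $\E|\bX|^2\le nP$ and $\E|\bX_1|^2\le nQ$.

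The auxiliary receiver again reduces the problem to a degraded one. The power constraint on the source, however, calls for a further entropy inequality.

\begin{lem}\label{lem:gauss}
Let $U,V,N$ be independent vectors in $\mathbb R^n$, with $N$ standard Gaussian, $\E V=0$, $\E|U|^2=na$ and $\E|V|^2=nb$. If $a,b\ge4$, then
\[
h(U+N)+h(V+N)-h(U+V+N)-h(N)\le\frac n2\log\frac{(a+1)(b+1)}{a+b+1}.
\]
\end{lem}

\begin{IEEEproof}
Work in nats. For $t\ge1$, let $N_t$ be Gaussian with covariance $tI$. Put $U_t=U+N_t$, $V_t=V+N_t$ and $M_t=U+V+N_t$, with the same $N_t$, and let $m_t=a+b+t$.

Let $p_t$ be the density of $U_t$, and define $\rho_U=-\nabla\ln p_t(U_t)$, $\mathcal H_U=-\nabla^2\ln p_t(U_t)$ and $J_U=\E|\rho_U|^2$. We use the standard identities (see~\cite{Stam,Vil})
\[
\frac{d}{dt}h(U_t)=\frac{J_U}2,\qquad J_U'=-\E\|\mathcal H_U\|^2,\qquad\E\operatorname{tr}\mathcal H_U=J_U,\qquad\E\langle\rho_U,U_t\rangle=n,
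\]
where $\|\cdot\|$ is the Frobenius norm. Set $r_U=(a+t)\rho_U-U_t$ and
\[
\varphi_U(t)=\E|r_U|^2=(a+t)^2J_U-n(a+t).
\]
The identities yield
\[
\frac n2\ln(2\pi e(a+1))-h(U_1)=\frac12\int_1^\infty\frac{\varphi_U\,dt}{(a+t)^2},\qquad-\varphi_U'=\E\|(a+t)\mathcal H_U-I\|^2.
\]
Define the same objects for $V$ and $M$, with $b$ and $a+b$ in place of $a$. It suffices to show that
\begin{equation}\label{eq:goal}
\int_1^\infty\frac{\varphi_M}{m_t^2}\,dt\le\int_1^\infty\Big[\frac{\varphi_U}{(a+t)^2}+\frac{\varphi_V}{(b+t)^2}\Big]dt.
\end{equation}

1. A pointwise bound.

Each of $\rho_U$, $\rho_V$ and $N_t/t$ has conditional mean $\rho_M$ given $M_t$. Since $U_t+V_t=M_t+N_t$, it follows that $r_M=\E[r_U+r_V|M_t]$. Given $N_t$, the vectors $r_U$ and $r_V$ are independent, and $\E r_V=0$. Hence
\[
\varphi_M\le\varphi_U+\varphi_V+2\sqrt{v_Uv_V}\le\varphi_U+\varphi_V+\frac ba v_U+\frac ab v_V,
\]
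where $v_U$ is the total variance of $\E[r_U|N_t]$, and similarly for $v_V$. Clearly $v_U\le\varphi_U$. The Gaussian Poincar\'e inequality $\operatorname{Var}g(N_t)\le t\,\E|\nabla g(N_t)|^2$, followed by Jensen's inequality, gives $v_U\le-t\varphi_U'$. Averaging these bounds with weights $1/t$ and $1-1/t$ gives
\[
v_U\le\varphi_U/t-(t-1)\varphi_U'.
\]

2. Integration.

By symmetry, \eqref{eq:goal} follows if every nonnegative, nonincreasing, smooth $\varphi$ satisfies
\[
\frac ba\int_1^\infty\frac{\varphi/t-(t-1)\varphi'}{m_t^2}\,dt\le\int_1^\infty\varphi\Big[\frac1{(a+t)^2}-\frac1{m_t^2}\Big]dt.
\]
Such a $\varphi$ is a positive mixture of the step functions $\mathbf 1_{\{t<\tau\}}$ with $1<\tau\le\infty$. By linearity, it is enough to check that
\[
\frac ba\Big[\int_1^\tau\frac{dt}{tm_t^2}+\frac{\tau-1}{m_\tau^2}\Big]\le\frac{\tau-1}{(a+1)(a+\tau)}-\frac{\tau-1}{m_1m_\tau}
\]
for finite $\tau$, the case $\tau=\infty$ being a limit. Let $A_\tau$ be the average of $1/t$ on $[1,\tau]$ with weight $m_t^{-2}$. The total weight is $(\tau-1)/(m_1m_\tau)$, so the last inequality rearranges to
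\begin{equation}\label{eq:elem}
(a+1)(1-A_\tau)+\frac{m_1}{m_\tau}\cdot\frac{ab-a-\tau}{a+\tau}\ge1.
\end{equation}
For $\tau\le3$, the first term is nonnegative and the second is at least $\frac9{11}\cdot\frac{3a-3}{a+3}\ge\frac{81}{77}$. For $\tau>3$,
\[
A_\tau\le A_3\le\frac{m_3}{2m_1}\ln3\le\frac{11}{18}\ln3<0.68,
\]
so the first term exceeds $1.6$. The second is negative only if $a+\tau>ab$. In that case it is at least $-m_1/m_\tau\ge-1/b-1/(a+1)\ge-0.45$. This proves~\eqref{eq:elem}.
\end{IEEEproof}

\begin{thm}\label{thm:awgn}
If $P\ge4\sigma_1^2$ and $Q+\sigma_2^2\ge\frac{25}4\sigma_1^2$, then
\[
C_s^o=\frac12\log\Big(1+\frac P{\sigma_1^2}\Big)-\frac12\log\Big(1+\frac P{Q+\sigma_2^2}\Big).
\]
\end{thm}

\begin{IEEEproof}
1. Converse.

Scale so that $\sigma_1=1$, and put $Q'=Q+\sigma_2^2$. Deterministic shifts of the inputs change no mutual information, and adding independent noise to the key only degrades the wiretapper. We may therefore assume $\E|\bX|^2=nP$, $\E\bS=0$ and $\E|\bS|^2=nQ'$. Define
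\[
\bG=\bX+\lambda\bS+\bN',\qquad\lambda=5/Q',
\]
where $\bN'$ is independent white Gaussian noise of variance $w=5(1-\lambda)\ge1$.

The noise $\lambda\bS+\bN'$ has power $5$. It can be written as $\bN+V$, with $\bN$ standard Gaussian and $V$ independent, centered and of power $4$. Thus $\bG$ is a degraded version of $\bX+\bN$, and $I(W;\bX+\bN)=I(W;\bB)$. As in Lemma~\ref{lem:aux}, and then by Lemma~\ref{lem:gauss},
\[
I(W;\bB)-I(W;\bG)\le I(\bX;\bX+\bN)-I(\bX;\bG)\le\frac n2\log\frac{5(P+1)}{P+5}.
\]
Next, $\E|\bG|^2=\E\langle\bG,\bZ\rangle=n(P+5)$ and $\E|\bZ|^2=n(P+Q')$. The best estimate of $\bG$ by a multiple of $\bZ$ has mean squared error $(P+5)(Q'-5)/(P+Q')$ per symbol. The Gaussian maximum entropy bound gives
\[
I(W;\bG)-I(W;\bZ)\le h(\bG|\bZ)-h(\bN')\le\frac n2\log\frac{(P+5)Q'}{5(P+Q')}.
\]
The two bounds add to $\frac n2\log\frac{(P+1)Q'}{P+Q'}$. Apply~\eqref{eq:fano}.

2. Achievability.

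White Gaussian feedback produces a Gaussian wiretap channel with noise variances $\sigma_1^2$ and $Q+\sigma_2^2$. Its secrecy capacity is the stated value~\cite{LH}.
\end{IEEEproof}

The theorem allows a noiseless wiretapper. It also settles part of the helper problem of~\cite{TLSP}, in which an independent jammer of power $P_2$ assists a source of power $P_1$. There the receivers observe $X+\sqrt b\,X_1$ and $\sqrt a\,X+X_1$ in unit-variance noise. For $b\ge1+P_1$, the rate $\frac12\log(1+P_1)-\frac12\log(1+aP_1/(1+P_2))$ is achieved in~\cite{TLSP}. Revealing $\bX_1$ to the destination and applying Theorem~\ref{thm:awgn} shows that this rate is the capacity when, in addition, $P_1\ge4$ and $1+P_2\ge25a/4$.

\section{Conclusion}\label{sec:con}

We have extended the uniform-key theorem of~\cite{LEP} to settings in which the key only partly masks the source. A single construction gives the open-loop secrecy capacity of modulo-additive channels under a splitting condition, of every half-duplex BSC, and of the AWGN channel above fixed power thresholds. In each case an i.i.d.\ key is optimal.

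Three questions are not settled here. We do not know whether Theorem~\ref{thm:small} holds at every budget without the assumption that the codeword is recovered. We do not know the AWGN capacity below the thresholds of Theorem~\ref{thm:awgn}, which we have not optimized. Finally, our converses do not cover a source that uses the feedback, or an adaptive destination on a noisy main channel. The erasure example shows that such an extension must depend on the channel.

\begin{thebibliography}{99}
\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,'' \emph{Bell Syst. Tech. J.}, vol.~28, 1949.
\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, 1975.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
\bibitem{LH} S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.
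\bibitem{LEP} L.~Lai, H.~El Gamal and H.~V. Poor, ``The wiretap channel with feedback: Encryption over the channel,'' arXiv:0704.2259, 2007.
\bibitem{TY} E.~Tekin and A.~Yener, ``The general Gaussian multiple access and two-way wire-tap channels: Achievable rates and cooperative jamming,'' arXiv:cs/0702112.
\bibitem{EKYE} A.~El Gamal, O.~O. Koyluoglu, M.~Youssef and H.~El Gamal, ``The two-way wiretap channel: Achievable regions and experimental results,'' arXiv:1006.0778.
\bibitem{HY} X.~He and A.~Yener, ``The role of feedback in two-way secure communications,'' arXiv:0911.4432.
\bibitem{TLSP} X.~Tang, R.~Liu, P.~Spasojevi\'c and H.~V. Poor, ``Interference assisted secret communication,'' arXiv:0908.2397.
\bibitem{HC} M.~Hayashi and Y.~Chen, ``Adaptive coding for two-way wiretap channels with one-sided strong secrecy,'' arXiv:2609.13832.
\bibitem{KST} N.~Kashyap, Y.~Sankarasubramaniam and A.~Thangaraj, ``Jamming to foil an eavesdropper,'' in \emph{Proc. National Conf. on Communications}, 2012.
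\bibitem{GA} A.~Gohari and V.~Anantharam, ``Information-theoretic key agreement of multiple terminals, Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{GN} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{GK} A.~Gohari and G.~Kramer, ``Dependence balance and capacity bounds for multiterminal communication and wiretap channels,'' arXiv:2009.14814.
\bibitem{Sam} A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.
\bibitem{HSS} J.~H\k{a}z{\l}a, A.~Samorodnitsky and O.~Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' in \emph{Proc. ACM STOC}, 2021.
\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.
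\bibitem{FF} P.~Frankl and Z.~F\"uredi, ``Union-free hypergraphs and probability theory,'' \emph{European J. Combin.}, vol.~5, 1984.
\bibitem{Tol} L.~Tolhuizen, ``New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{Stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inform. Control}, vol.~2, 1959.
\bibitem{Vil} C.~Villani, ``A short proof of the `concavity of entropy power','' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\end{thebibliography}
\end{document}
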